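\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}

\titleformat*{\section}{\normalfont\large\bfseries}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rema}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\;\mathrm{d}}

\begin{document}

\title{An elementary proof of a lower bound\\ for variances of Poisson functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schulte and Trapp showed that the Poincar\'e inequality for a Poisson functional can be reversed, up to a constant, if the second-order difference operator is dominated in mean square by the first-order one. Their proof rests on the Fock space representation. We give a short proof that needs only the Mecke formula for one and two points and a single application of the Cauchy--Schwarz inequality. It involves no orthogonal expansion, no density argument and no difference operator of order greater than two. The theorem is obtained in its full generality, with the constant $1/(\alpha+1)$ in place of the smaller $4/(\alpha+2)^2$.

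\bigskip
\noindent
\textbf{Keywords:} lower variance bounds, Poisson processes, reversed Poincar\'e inequality, Mecke formula, difference operator\\
\textbf{MSC 2020:} Primary: 60G55, Secondary: 60E15, 60D05
\end{abstract}

\section{Introduction and main result}\label{sec:intro}

Error bounds for the normal approximation of a standardised random variable usually carry powers of its variance in the denominator. They become useful only once the variance is known not to be too small. For random variables determined by a Poisson process, Schulte and Trapp \cite{ST24} found a general criterion for this and applied it to random graphs, random polytopes and shot noise processes. The purpose of this note is to derive their criterion directly from the construction of the Poisson process.

Throughout, $(\mathbb{X},\mathcal{X},\lambda)$ is an arbitrary $\sigma$-finite measure space and $\eta$ is a Poisson process on it with intensity measure $\lambda$. Thus $\eta$ takes values in the space $\mathbf{N}$ of $\sigma$-finite counting measures on $\mathbb{X}$, which carries the smallest $\sigma$-field making all evaluations $\nu\mapsto\nu(C)$, $C\in\mathcal{X}$, measurable. By a Poisson functional we mean a random variable $F=F(\eta)$ given by a measurable map from $\mathbf{N}$ to $\mathbb{R}$, for which we use the same letter. The square-integrable ones form the space $L^2_\eta$.

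The effect of inserting points $x,y\in\mathbb{X}$ is measured by the difference operators
\begin{align*}
D_xF&=F(\eta+\delta_x)-F(\eta),\\
D^2_{x,y}F&=F(\eta+\delta_x+\delta_y)-F(\eta+\delta_x)-F(\eta+\delta_y)+F(\eta),
\end{align*}
where $\delta_x$ is the unit mass at $x$. According to the Poincar\'e inequality \cite[Theorem 18.7]{LP17}, the variance of $F\in L^2_\eta$ is at most $\E\int (D_xF)^2\dd\lambda(x)$. The result to be proven goes in the opposite direction.

\begin{theorem}\label{thm:main}
Suppose that $F\in L^2_\eta$ and $\alpha\geq0$ are such that
\begin{equation}\label{eq:condition}
\E\int (D^2_{x,y}F)^2\dd\lambda^2(x,y)\leq\alpha\,\E\int (D_xF)^2\dd\lambda(x)<\infty.
\end{equation}
Then
\begin{equation}\label{eq:bound}
\Var[F]\geq\frac{1}{\alpha+1}\,\E\int (D_xF)^2\dd\lambda(x)\geq\frac{4}{(\alpha+2)^2}\,\E\int (D_xF)^2\dd\lambda(x).
\end{equation}
\end{theorem}

The inequality between the outer terms of \eqref{eq:bound} is \cite[Theorem 1.1]{ST24}. Since $(\alpha+2)^2\geq4(\alpha+1)$, only the first inequality requires a proof.

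The earlier proofs of this and related statements that we know of all use an orthogonal expansion. In \cite{ST24} it is the Fock space representation of Last and Penrose \cite[Theorem 1.1]{LP11},
\begin{equation}\label{eq:fock}
\Var[F]=\sum_{n=1}^\infty v_n,\qquad v_n=\frac{1}{n!}\int\big(\E[D_{x_1}\cdots D_{x_n}F]\big)^2\dd\lambda^n(x_1,\dots,x_n).
\end{equation}
Applied also to $D_xF$ and $D^2_{x,y}F$, it turns the two expectations in \eqref{eq:condition} into $\sum n(n-1)v_n$ and $\sum nv_n$. The three series are then compared term by term, with a separate argument for $\alpha=0$. Trapp \cite[Theorem 2.3]{T24} extends this method to difference operators of higher order. Last and Picker \cite[Theorem 9.2]{LPi26} obtain a sharp analogue for the Dirichlet--Ferguson process from its chaos expansion and the Cauchy--Schwarz inequality. In the Poisson case the corresponding step is $(\sum nv_n)^2\leq(\sum v_n)(\sum n^2v_n)$, which already gives the constant $1/(\alpha+1)$. We therefore claim no credit for that constant.

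These arguments are brief because most of the work lies in \eqref{eq:fock}. Its proof, as presented in \cite[Section 2]{L16}, verifies the identity for exponential functionals, shows by a monotone class theorem that they span a dense subspace of $L^2_\eta$, passes to a limit in the Fock space, and identifies that limit by means of the Mecke formulae of all orders. Of these ingredients we keep only the Mecke formulae of orders one and two. They allow us to compute the second moment of one explicit random variable and its covariance with $F$, and the theorem follows from the Cauchy--Schwarz inequality.

The tools themselves are classical. Bounding a variance from below through a covariance is the device behind the Cram\'er--Rao inequality and the bounds of Cacoullos \cite{C82}. In the language of Malliavin calculus, our auxiliary random variable is a Kabanov--Skorohod integral, and the identities in \eqref{eq:cov} and \eqref{eq:second} below are special cases of its duality and isometry relations (see \cite{L16}). The latter is also closely related to the coercivity or Bochner-type identities of Kondratiev and Lytvynov \cite[Lemma 5.1]{KL05} and of Boudou, Caputo, Dai Pra and Posta \cite{BCDP06}, who use them to obtain spectral gaps, i.e.\ upper bounds for variances. None of these results is assumed here. Our contribution is the observation that Theorem \ref{thm:main} needs the two relations only for a bounded integrand on a set of finite measure, where they can be checked in a few lines.

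Section \ref{sec:proof} contains the proof and two remarks. To make the note self-contained, we derive the Mecke formula in the appendix.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The idea is to correlate $F$ with a compensated sum of the increments caused by the individual points of $\eta$. The case $\lambda=0$ being trivial, let $W\in\mathcal{X}$ satisfy $0<\lambda(W)<\infty$. Since only the distribution of $\eta$ matters, we may use the standard construction recalled in Appendix \ref{app:mecke}, in which $\eta$ has the points $X_1,\dots,X_N$ in $W$ and $N$ is Poisson distributed. With $\eta_i=\eta-\delta_{X_i}$ and $\eta_{ij}=\eta-\delta_{X_i}-\delta_{X_j}$ for distinct $i,j\leq N$, the Mecke formula reads
\begin{align}
\E\sum_{i}h(X_i,\eta_i)&=\E\int_W h(x,\eta)\dd\lambda(x),\label{eq:mecke1}\\
\E\sum_{i\neq j}h(X_i,X_j,\eta_{ij})&=\E\int_{W^2}h(x,y,\eta)\dd\lambda^2(x,y).\label{eq:mecke2}
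\end{align}
It holds for measurable $h\geq0$, and hence for all measurable $h$ for which either side is finite with $|h|$ in place of $h$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $A=\E\int(D_xF)^2\dd\lambda(x)$ and $B=\E\int(D^2_{x,y}F)^2\dd\lambda^2(x,y)<\infty$. For fixed $n\in\mathbb{N}$ put
\[
u_x=u_x(\eta)=\max\{-n,\min\{D_xF,n\}\}\qquad\text{and}\qquad u_x^y=u_x(\eta+\delta_y).
\]
Truncation preserves signs and increases neither absolute values nor distances, so
\begin{equation}\label{eq:trunc}
u_xD_xF\geq u_x^2\qquad\text{and}\qquad |u_x^y-u_x|\leq|D^2_{x,y}F|=|D^2_{y,x}F|.
\end{equation}
Define
\[
S=\sum_{i}u_{X_i}(\eta_i),\qquad T=\int_W u_x\dd\lambda(x),\qquad A_n=\E\int_W u_x^2\dd\lambda(x).
\]
All sums and integrals below are absolutely integrable, because $|u_x|\leq n$, $\lambda(W)<\infty$ and $\E[N^2]<\infty$.

For $H\in L^2_\eta$, formula \eqref{eq:mecke1} with $h(x,\nu)=H(\nu+\delta_x)u_x(\nu)$ gives
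\begin{equation}\label{eq:HS}
\E[HS]=\E\int_W H(\eta+\delta_x)\,u_x\dd\lambda(x).
\end{equation}
Taking $H=F-\E[F]$, subtracting $\E[HT]$ and using \eqref{eq:trunc}, we obtain
\begin{equation}\label{eq:cov}
\E[(F-\E[F])(S-T)]=\E\int_W u_xD_xF\dd\lambda(x)\geq A_n.
\end{equation}

Next we expand $(S-T)^2$. We apply \eqref{eq:mecke1} to the diagonal terms of $S^2$ and \eqref{eq:mecke2} to the others, noting that $\eta_i=\eta_{ij}+\delta_{X_j}$. For $ST$ we use \eqref{eq:HS} with $H=T$ and then interchange $x$ and $y$. This yields
\begin{align*}
\E[S^2]&=A_n+\E\int_{W^2}u_x^y\,u_y^x\dd\lambda^2(x,y),\\
2\,\E[ST]&=\E\int_{W^2}(u_x\,u_y^x+u_x^y\,u_y)\dd\lambda^2(x,y),\\
\E[T^2]&=\E\int_{W^2}u_x\,u_y\dd\lambda^2(x,y).
\end{align*}
The four products combine into one, and \eqref{eq:trunc} gives
\begin{equation}\label{eq:second}
\E[(S-T)^2]=A_n+\E\int_{W^2}(u_x^y-u_x)(u_y^x-u_y)\dd\lambda^2(x,y)\leq A_n+B.
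\end{equation}

By \eqref{eq:cov}, \eqref{eq:second} and the Cauchy--Schwarz inequality,
\[
A_n^2\leq\Var[F]\,(A_n+B).
\]
Now choose $W=W_n$, where $W_n\uparrow\mathbb{X}$ are sets of finite positive measure. Then $A_n\uparrow A$ by monotone convergence. If $A=0$, there is nothing to prove. Otherwise we divide by $A_n$ and let $n\to\infty$, which together with \eqref{eq:condition} shows that
\[
A\leq(1+B/A)\,\Var[F]\leq(1+\alpha)\,\Var[F].\qedhere
\]
\end{proof}

The argument does not presuppose $A<\infty$, since the last step is valid with $B/\infty=0$. So it also covers $\alpha=0$ when \eqref{eq:condition} is read with the convention $0\cdot\infty=0$.

\begin{rema}
The constant $1/(\alpha+1)$ cannot be improved if $\alpha$ is an integer. As in \cite[Remark 9.3]{LPi26}, equality occurs on a single chaos. Explicitly, let $C_1,\dots,C_m\in\mathcal{X}$ be disjoint sets of measure one and let $F=\prod_{i=1}^m(\eta(C_i)-1)$. The factors are independent and centred with variance one, and for $x\in C_i$ the operator $D_x$ deletes the $i$-th factor. Hence $\Var[F]=1$, $A=m$ and $B=m(m-1)$, so that the first inequality in \eqref{eq:bound} is an equality with $\alpha=m-1$.
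\end{rema}

\begin{rema}
The identities in \eqref{eq:cov} and \eqref{eq:second} use only that $u$ is measurable and bounded. We may therefore take $u_x=\mathrm{sgn}(D_xF)$ with $\mathrm{sgn}(0)=0$, for which $|u_x^y-u_x|\leq2\cdot\mathbf{1}\{D^2_{x,y}F\neq0\}$. Letting $W\uparrow\mathbb{X}$, we get
\[
\Big(\E\int|D_xF|\dd\lambda(x)\Big)^2\leq\Var[F]\,\Big(\int\p(D_xF\neq0)\dd\lambda(x)+4\int\p(D^2_{x,y}F\neq0)\dd\lambda^2(x,y)\Big)
\]
for all $F\in L^2_\eta$ for which the two integrals on the right are finite. This variant requires no upper bounds for moments of the difference operators.
\end{rema}

\appendix

\section{Appendix on the Mecke formula}\label{app:mecke}

The formula is due to Mecke \cite{M67}, and what follows is its usual proof (see \cite[Chapter 4]{LP17}). Let $t=\lambda(W)\in(0,\infty)$. Take a Poisson random variable $N$ with mean $t$, points $X_1,X_2,\dots$ with distribution $t^{-1}\lambda|_W$ and a Poisson process $\zeta$ with intensity measure $\lambda|_{\mathbb{X}\setminus W}$, all independent. Put $\xi_m=\zeta+\delta_{X_1}+\dots+\delta_{X_m}$ for $m\in\mathbb{N}_0$. Then $\eta=\xi_N$ is a Poisson process with intensity measure $\lambda$. This is the standard construction, see \cite[Chapter 3]{LP17}.

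Let $h\geq0$ be measurable, and let $k=1$ for \eqref{eq:mecke1} and $k=2$ for \eqref{eq:mecke2}. Set
\[
p_m=\p(N=m)=e^{-t}\frac{t^m}{m!}\qquad\text{and}\qquad I_m=\E\int_{W^k}h(z,\xi_m)\dd\lambda^k(z).
\]
Given $N=m$, the sum on the left-hand side of the Mecke formula is empty if $m<k$. Otherwise it has $m!/(m-k)!$ terms. Each of them has conditional expectation $t^{-k}I_{m-k}$, because the $k$ removed points are independent of the remaining configuration, which is distributed as $\xi_{m-k}$. The left-hand side therefore equals
\[
\sum_{m=k}^\infty p_m\frac{m!}{(m-k)!}\,t^{-k}I_{m-k}=\sum_{m=k}^\infty p_{m-k}I_{m-k}=\E\int_{W^k}h(z,\eta)\dd\lambda^k(z),
\]
which proves \eqref{eq:mecke1} and \eqref{eq:mecke2}.

\end{document}
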